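\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\rank}{\operatorname{rank}}

\title{On Counterexamples to Equivalence for $\Q$-Weighted\\
Pushdown Automata and Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Decidability of equivalence for $\Q$-weighted pushdown automata and
context-free grammars is a long-standing open problem.  It contains the
equivalence problems for unambiguous grammars and for probabilistic
pushdown automata.  We prove a pumping theorem that holds for all
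weighted grammars, although their derivations may cancel.  It says that
the exponential bound on counterexample length known for commuting
letters applies inside every context, with no dependence on the length
of the context.  We deduce that long shortest counterexamples are
necessarily abundant.  If two grammars with $m$ nonterminals in total
first differ at length $n\geq\ell$, where $\ell=2^{O(m)}$, then each
outweighs the other on at least $2^{\lfloor n/\ell\rfloor}$ words of
length $n$.  Hence equivalence is decidable, in randomised exponential
time, when one grammar is known to dominate the other with at most
$2^{n^{1-\delta}}$ exceptions of each length $n$.  The classical
decidability theorem for comparable grammars allows no exceptions.  We
also show that equivalence is decidable given a bound on the Hankel rank
of the difference at the first length where the grammars differ.  We do
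not settle the unrestricted problem.
\end{abstract}

\section{Introduction}

Algorithms for equivalence of weighted automata usually rest on the
existence of short counterexamples.  For finite automata over a field
this goes back to Sch\"utzenberger~\cite{Sch61}: two inequivalent
automata differ on a word shorter than their total number of states.
Kiefer, Murawski, Ouaknine, Wachter and Worrell~\cite{KMOWW13} built
parallel algorithms on this fact.  They also treated $\Q$-weighted
\emph{visibly} pushdown automata, for which they showed that equivalence
has the same complexity as arithmetic circuit identity testing.  Their
argument needs the two automata to move their stacks in lockstep.

Without that restriction we reach the \emph{multiplicity equivalence}
problem for context-free grammars, that is, the zero test for algebraic
power series in noncommuting variables~\cite{SS78,KS86}.  Forejt,
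Jan\v{c}ar, Kiefer and Worrell~\cite{FJKW14} showed that it is
interreducible with language equivalence of probabilistic pushdown
automata.  Its special cases include equivalence of unambiguous grammars
and hence the problem for deterministic pushdown automata solved by
S\'enizergues~\cite{Sen01}.  Its decidability is open;
see~\cite{BCNSW23,MPSS24} for recent accounts.

What is known for arbitrary grammars comes mostly from letting the
letters commute.  Commutative algebraic series can be tested for zero,
and Balaji, Clemente, Nosan, Shirmohammadi and Worrell~\cite{BCNSW23}
place this test in the counting hierarchy, using an exponential bound on
the order of a nonzero series.  The commutative test decides equivalence
of two grammars if one is known to give every word at least the weight
that the other does.  In particular it decides equivalence of two
unambiguous grammars, given that one language contains the other.  This
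is the classical result of Semenov~\cite{Sem73}; see also~\cite{SS78}.
Substituting matrices for the letters gives stronger
tests~\cite{BW05,AGS17}, but no dimension is known to suffice.  Agreement
on the words of a given length can be tested in randomised polynomial
time~\cite{Mak22}.

Our main result, proved in Section~\ref{sec:pump}, is a pumping theorem.
Let $f$ be the series defined by a grammar with $m$ nonterminals, and let
$u,v$ be any words.  Suppose that the series $x\mapsto f(uxv)$ is
detected by some substitution of $e\times e$ matrices.  We show that $f$
is then nonzero on a word of length at most
\[ |u|+|v|+2^{O(me^2)} . \]
The last term does not depend on $u$ or $v$.  This cannot be obtained by
applying the commutative bound to the series $x\mapsto f(uxv)$, whose
order may be arbitrarily large.  Nor can it be obtained by cutting loops
out of a derivation, since the shorter derivation may be cancelled by
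others.  Instead we treat all contexts $(u,v)$ at once, as scalars in a
division ring.  The use of series over products of free groups for this
purpose follows Harju and Karhum\"aki~\cite{HK91}, who applied them to
multitape automata.  We combine it with the counting argument that proves
the Ore condition in rings of slow growth, an idea going back to
Tamari~\cite{Tam54}.

In Section~\ref{sec:count} we apply the theorem to the shortest
counterexamples to equivalence of two grammars.  Every factor of length
$\ell=2^{O(m)}$ in such a word can be replaced so as to give another
shortest counterexample, and we may choose which grammar is the heavier
on the new word.  Thus a first disagreement at length $n\geq\ell$ involves
at least $2^{\lfloor n/\ell\rfloor}$ words in each direction.  For
comparison, Arvind, Joglekar, Mukhopadhyay and Raja~\cite{AJMR17} show
that a polynomial with $t$ monomials is detected by matrices of dimension
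about $\log t$.  Together with the commutative bound this yields only
about $2^{\sqrt{(\log n)/m}}$ words, with no control of the direction.
Our bound extends Semenov's theorem to grammars that are comparable
outside a subexponential set of words.

In Section~\ref{sec:rank} we consider differences that may be dense but
have low Hankel rank, and again obtain a computable bound on the length
of a shortest counterexample.

The bounds on counterexamples hold for all weighted grammars.  The
decision procedures derived from them need a promise about the
difference of the two grammars, and we have not been able to remove it.

\section{Preliminaries}

\subsection{Weighted Grammars}

A \emph{series} over a finite alphabet $\Sigma$ is a map
$f:\Sigma^*\to\Q$, also written $\sum_w f(w)w$.  Series are multiplied by
the rule $(fg)(w)=\sum_{w=w_1w_2}f(w_1)g(w_2)$.  The \emph{order}
$\ord f$ of a nonzero series is the least length of a word $w$ with
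$f(w)\neq0$.  For words $u,v$ we define the series $f_{u,v}$ by
$f_{u,v}(x)=f(uxv)$.

A \emph{$\Q$-weighted grammar} $\G$ has nonterminals $1,\ldots,m$, a
rational weight $b_i(a)$ for each rule $i\to a$, a rational weight
$c_{ijk}$ for each rule $i\to jk$, and an initial vector $\alpha\in\Q^m$.
By induction on word length, the system
\begin{equation}\label{eq:system}
Y_i=\sum_{a\in\Sigma}b_i(a)\,a+\sum_{j,k}c_{ijk}Y_jY_k
\qquad(1\leq i\leq m)
\end{equation}
has a unique solution in series with $Y_i(\varepsilon)=0$.  The series of
$\G$ is $\sum_i\alpha_iY_i$, and $\G(w)$ denotes its value on $w$.

Weighted pushdown automata without silent moves, and weighted grammars
without empty or unit rules, have translations of polynomial size into
this normal form~\cite{SS78,KS86}.  The weight of the empty word is
handled separately.  An unambiguous grammar with all weights $1$ defines
the characteristic series of its language.

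Two grammars $\G_1,\G_2$ are \emph{equivalent} if they have the same
series, and a \emph{counterexample} is a word on which they differ.  The
series $\G_1-\G_2$ is defined by the disjoint union of the grammars, with
the second initial vector negated.  So it is enough to study a single
grammar and the words to which it gives nonzero weight.

A map $M:\Sigma\to\Q^{e\times e}$ extends multiplicatively to $\Sigma^*$.
We say that a series $g$ \emph{vanishes in dimension $e$} if
\[ \sum_{x\in\Sigma^n}g(x)M(x)=0
\qquad\text{for all $n\geq0$ and all $M:\Sigma\to\Q^{e\times e}$.} \]

\subsection{Algebraic Series in One Variable}\label{sub:one}

Given rationals $\beta_i$ and $c_{ijk}$, let $y_1,\ldots,y_m\in z\Q[[z]]$
be the solution of
\begin{equation}\label{eq:comm}
y_i=\beta_iz+\sum_{j,k}c_{ijk}y_jy_k\qquad(1\leq i\leq m).
\end{equation}
Let $S_t\subseteq\Q[[z]]$ be the span of the monomials of degree at most
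$t$ in $z,y_1,\ldots,y_m$.  The following estimate is standard;
compare~\cite{BCNSW23}.

\begin{proposition}\label{prop:bezout}
Every nonzero element of $S_t$ has order at most $2^mt$.  Consequently
$\dim S_t\leq 2^mt+1$.
\end{proposition}
\begin{proof}
We use B\'ezout's inequality: an isolated common zero of $k$ polynomials
in $k$ complex variables has multiplicity at most the product of their
degrees~\cite[Section~12.3]{Ful98}.

Let $P$ be a polynomial of degree at most $t$ such that
$P(z,y_1,\ldots,y_m)$ has finite order $r>0$.  Regard~\eqref{eq:comm} and
$P=0$ as $m+1$ equations in $m+1$ variables.  By the formal implicit
function theorem, the ring of power series in these variables
modulo~\eqref{eq:comm} is $\mathbb{C}[[z]]$.  Its quotient by $P$ has
dimension $r$.  So the origin is an isolated zero of multiplicity $r$,
and $r\leq2^mt$.  The second claim follows because $S_t$ has a basis
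whose elements have distinct orders.
\end{proof}

\subsection{Series over Ordered Groups}\label{sub:mn}

Let $F$ be the free group on $\Sigma$ and let $\Gamma=F\times F$.  This
group has a total order invariant under left and right multiplication.
We fix such an order that compares elements first by their total exponent
sum.  One is obtained from any invariant order by using that order only
to break ties.

For a field $K$, let $K((\Gamma))$ consist of the formal sums
$\sum_{\gamma\in\Gamma}k_\gamma\gamma$ with $k_\gamma\in K$ and
well-ordered support.  By the theorem of Malcev and
Neumann~\cite{Neu49}, $K((\Gamma))$ is a division ring, and $K$ is
central in it.  The \emph{leading coefficient} $\lc(p)$ of $p\neq0$ is
the coefficient of the least element of its support.  Invariance of the
order gives
\begin{equation}\label{eq:lc}
\lc(pq)=\lc(p)\lc(q).
\end{equation}

We use the division rings $E=\Q((\Gamma))$ and $\Lambda=K((\Gamma))$,
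where $K=\Q((z))$ is the field of Laurent series.  Thus
$E\subseteq\Lambda$.  For words $u,v$ let $[u,v]\in\Gamma$ be the pair
consisting of $u$ and the reversal of $v$, so that
\[ [u,v]\,[u',v']=[uu',v'v]. \]
The elements $[u,v]$ are ordered first by $|u|+|v|$, and finitely many
have each total length.  Hence they form a well-ordered set, and the ring
$\Omega$ of all sums $\sum_{u,v}h_{u,v}[u,v]$ with $h_{u,v}\in\Q[[z]]$ is
a subring of $\Lambda$.

\section{Pumping in the Presence of Cancellation}\label{sec:pump}

In this section $f$ is the series of a grammar with $m$ nonterminals, and
\[ \kappa(m)=32\,m^3\,2^m . \]
We first treat scalar substitutions.  Fix $\lambda:\Sigma\to\Q$, extend
it multiplicatively to words, and write $\hat x=\lambda(x)z^{|x|}$.  We
collect all contexts in the element
\begin{equation}\label{eq:theta}
\Theta=\sum_{u,v\in\Sigma^*}h_{u,v}\,[u,v]\ \in\ \Omega,
\qquad\text{where}\quad h_{u,v}=\sum_{x\in\Sigma^*}f(uxv)\,\hat x .
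\end{equation}
The orders of the series $h_{u,v}$ are unbounded in general.  We will
bound the order of the leading one.

Put $\beta_i=\sum_ab_i(a)\lambda(a)$, and let $y_i$ and $S_t$ be as in
Section~\ref{sub:one}.  Let $W_t$ be the set of elements of $\Lambda$ all
of whose coefficients lie in $S_t$.  If $s_1,\ldots,s_d$ is a basis of
$S_t$, then each element of $W_t$ is uniquely of the form $\sum_is_ie_i$
with $e_i\in E$.  So $W_t$ is a right vector space over $E$ of dimension
$\dim S_t$.  Since the $s_i$ are central, we also have $EW_t\subseteq W_t$
and $W_1W_t\subseteq W_{t+1}$.

\subsection{A Linear System for the Contexts}

Although~\eqref{eq:system} is quadratic, $\Theta$ is determined by a
linear system whose size depends only on $m$.  The calculation is a form
of the familiar evaluation of a noncommutative function on block
triangular matrices~\cite{KVV14}.

For a series $Y$ with $Y(\varepsilon)=0$, define the following elements
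of $\Omega$:
\begin{align*}
Y^{L}&=\sum_{u}Y(u)\,[u,\varepsilon], &
Y^{LM}&=\sum_{u}\sum_{x\neq\varepsilon}Y(ux)\,\hat x\,[u,\varepsilon],\\
Y^{M}&=\sum_{x}Y(x)\,\hat x, &
Y^{MR}&=\sum_{x}\sum_{v\neq\varepsilon}Y(xv)\,\hat x\,[\varepsilon,v],\\
Y^{R}&=\sum_{v}Y(v)\,[\varepsilon,v], &
Y^{LMR}&=\sum_{u,x}\sum_{v\neq\varepsilon}Y(uxv)\,\hat x\,[u,v].
\end{align*}
Think of the letters of $u$, $x$ and $v$ as coloured $L$, $M$ and $R$.
The sums on the right then range over words coloured according to the
patterns $L^*M^+$, $M^*R^+$ and $L^*M^*R^+$.

\begin{proposition}\label{prop:leibniz}
If $Y(\varepsilon)=Z(\varepsilon)=0$, then $(YZ)^M=Y^MZ^M$ and
\begin{align*}
(YZ)^{LM}&=Y^LZ^{LM}+Z^MY^{LM},\\
(YZ)^{MR}&=Y^MZ^{MR}+Z^RY^{MR},\\
(YZ)^{LMR}&=Y^LZ^{LMR}+Y^{LM}Z^{MR}+Z^RY^{LMR}.
\end{align*}
\end{proposition}
\begin{proof}
The first identity is immediate.  The left side of the last identity is a
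sum over coloured words $w_1w_2$ with $w_1,w_2\neq\varepsilon$, weighted
by $Y(w_1)Z(w_2)$.  Split it according to the colour of the last letter
of $w_1$.

If this colour is $L$, then $w_1$ has pattern $L^+$ and $w_2$ has pattern
$L^*M^*R^+$, which gives $Y^LZ^{LMR}$.  If it is $M$, the patterns are
$L^*M^+$ and $M^*R^+$, which gives $Y^{LM}Z^{MR}$.  If it is $R$, the
patterns are $L^*M^*R^+$ and $R^+$.  This gives $Z^RY^{LMR}$, because
$[u,vw_2]=[\varepsilon,w_2][u,v]$.  The other two identities follow by
the same split, with two cases each.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $N=m^2+3m$.  There are $\xi\in\Lambda^N$, $H\in W_1^{N\times N}$ and
$\eta\in W_1^N$ such that $I-H$ is invertible over $\Lambda$ and
$(I-H)\xi=\eta$.  Moreover, $\Theta$ is the sum of an element of $E$ and
a rational linear combination of the entries of $\xi$.
\end{proposition}
\begin{proof}
Let $Y_1,\ldots,Y_m$ solve~\eqref{eq:system}.  The series $Y_i^M$
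solve~\eqref{eq:comm}, so $Y_i^M=y_i$.  The elements $L_i=Y_i^L$,
$R_i=Y_i^R$ and $\rho_i=\sum_ab_i(a)[\varepsilon,a]$ belong to $E$.  Let
$\xi$ list the $N$ elements
\[ A_i=Y_i^{LM},\qquad B_i=Y_i^{MR},\qquad C_i=Y_i^{LMR},\qquad
D_{il}=A_iB_l . \]
Applying Proposition~\ref{prop:leibniz} to~\eqref{eq:system} gives
\begin{align*}
A_i&=\beta_iz+\sum_{j,k}c_{ijk}\,(L_jA_k+y_kA_j),\\
B_i&=\rho_i+\sum_{j,k}c_{ijk}\,(y_jB_k+R_kB_j),\\
C_i&=\rho_i+\sum_{j,k}c_{ijk}\,(L_jC_k+D_{jk}+R_kC_j).
\end{align*}
Multiplying the first equation on the right by $B_l$ gives
\[ D_{il}=\beta_izB_l+\sum_{j,k}c_{ijk}\,(L_jD_{kl}+y_kD_{jl}). \]
These equations have the form $\xi=H\xi+\eta$, with all entries of $H$
and $\eta$ in $W_1\cap\Omega$.

Give $z^n[u,v]$ the degree $n+|u|+|v|$, and let $H_0$ be the part of $H$
of degree zero.  Its only nonzero entries are the coefficients of the
$D_{jk}$ in the equations for the $C_i$.  Hence $H_0^2=0$, and $I-H_0$ is
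invertible.  Now $I-H=(I-H_0)(I-H')$, where $H'$ has no terms of degree
zero.  The geometric series $\sum_nH'^n$ converges in $\Omega$, so $I-H$
is invertible.

Finally, separating in~\eqref{eq:theta} the cases $x=v=\varepsilon$,
$x\neq\varepsilon=v$ and $v\neq\varepsilon$ shows that
$\Theta=\sum_i\alpha_i(L_i+A_i+C_i)$.
\end{proof}

\subsection{Clearing Denominators}

Over a commutative ring, Cramer's rule would now express $\Theta$ as a
fraction of small degree.  The rule is not available here, but a
dimension count can take its place.

\begin{proposition}\label{prop:ore}
There are $t\leq32m^3$ and a nonzero $p\in W_t$ such that
$\Theta p\in W_t$.
\end{proposition}
\begin{proof}
Write $d_t=\dim S_t$ and $t_0=(4m+4)N\leq32m^3$.  We claim that
\begin{equation}\label{eq:folner}
(N+1)\,d_t>N\,d_{t+1}\qquad\text{for some $t<t_0$.}
\end{equation}
Otherwise, since $d_0=1$, we would have
$d_{t_0}\geq(1+1/N)^{t_0}\geq2^{4m+4}$.  But
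Proposition~\ref{prop:bezout} and the inequality $m\leq2^{m-1}$ give
$d_{t_0}\leq2^{m+5}m^3+1\leq2^{4m+2}+1$.

Fix $t$ as in~\eqref{eq:folner} and consider the map
\[ W_t^N\times W_t\longrightarrow W_{t+1}^N,\qquad
(\zeta,p)\longmapsto(I-H)\zeta-\eta p . \]
It is a linear map of right vector spaces over the division ring $E$, and
its domain has larger dimension than its codomain.  So its kernel
contains a nonzero pair $(\zeta,p)$.  For this pair
$(I-H)(\zeta-\xi p)=0$, and therefore $\zeta=\xi p$.  In particular
$p\neq0$, and all entries of $\xi p$ lie in $W_t$.  The last part of
Proposition~\ref{prop:linear}, together with $EW_t\subseteq W_t$, now
gives $\Theta p\in W_t$.
\end{proof}

\begin{proposition}\label{prop:scalar}
If $f_{u,v}$ does not vanish in dimension $1$, then
$\ord f\leq|u|+|v|+\kappa(m)$.
\end{proposition}
\begin{proof}
Choose $\lambda$ so that $h_{u,v}\neq0$.  Then $\Theta\neq0$.  Let
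$[u_0,v_0]$ be the least element of its support.  By the choice of the
order on $\Gamma$ we have $|u_0|+|v_0|\leq|u|+|v|$.

Take $t$ and $p$ from Proposition~\ref{prop:ore}.  By~\eqref{eq:lc},
\[ h_{u_0,v_0}\cdot\lc(p)=\lc(\Theta p). \]
Both $\lc(p)$ and $\lc(\Theta p)$ are nonzero elements of
$S_t\subseteq\Q[[z]]$.  So by Proposition~\ref{prop:bezout} the order of
$h_{u_0,v_0}$ is at most $2^mt\leq\kappa(m)$.  Hence $f(u_0xv_0)\neq0$
for some word $x$ of length at most $\kappa(m)$.
\end{proof}

\subsection{From Scalars to Matrices}

\begin{theorem}[Pumping Theorem]\label{thm:pump}
Let $f$ be the series of a $\Q$-weighted grammar with $m$ nonterminals,
let $u,v$ be words, and let $e\geq1$.  If $f_{u,v}$ does not vanish in
dimension $e$, then
\[ \ord f\leq|u|+|v|+\kappa(me^2). \]
\end{theorem}
\begin{proof}
Choose $M$, $n$ and indices $p,q$ such that the $(p,q)$ entry of
$\sum_{|x|=n}f(uxv)M(x)$ is nonzero.  We build a grammar whose letters
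are the triples $(r,a,s)$ and whose $me^2$ nonterminals are the triples
$(r,i,s)$, with $1\leq r,s\leq e$.  Its rules are
\begin{align*}
(r,i,s)&\to(r,a,s)&&\text{with weight }b_i(a),\\
(r,i,s)&\to(r,j,r')\,(r',k,s)&&\text{with weight }c_{ijk}.
\end{align*}
The nonterminal $(p,i,q)$ has initial weight $\alpha_i$, and all others
have initial weight $0$.  The series $f'$ of this grammar takes the value
$f(a_1\cdots a_k)$ on each path
$(r_0,a_1,r_1)(r_1,a_2,r_2)\cdots(r_{k-1},a_k,r_k)$ with $r_0=p$ and
$r_k=q$.  It is zero on all other words.

Let $u'$ be $u$ with each letter $a$ replaced by $(p,a,p)$, and let $v'$
be $v$ with each letter $a$ replaced by $(q,a,q)$.  Put
$\lambda(r,a,s)=M(a)_{r,s}$.  Then $\sum_{|x'|=n}f'(u'x'v')\lambda(x')$
is the nonzero entry chosen above.  Proposition~\ref{prop:scalar} gives
$\ord f'\leq|u|+|v|+\kappa(me^2)$, and $\ord f\leq\ord f'$.
\end{proof}

We will use the theorem in its contrapositive form:
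\begin{equation}\label{eq:window}
\text{if $|u|+|v|<\ord f-\kappa(me^2)$, then $f_{u,v}$ vanishes in
dimension $e$.}
\end{equation}
A first consequence is that shortest counterexamples contain no long
repetitions.

\begin{corollary}
Suppose that $f(uy^kv)\neq0$, where $y\neq\varepsilon$ and
$|uy^kv|=\ord f$.  Then $k|y|\leq\kappa(m|y|^2)$.
\end{corollary}
\begin{proof}
Let $M$ give the transition matrices of the cycle of length $|y|$ that
spells $y$ from state $1$.  The $(1,1)$ entry of
$\sum_{|x|=k|y|}f(uxv)M(x)$ is $f(uy^kv)\neq0$.  Apply
Theorem~\ref{thm:pump} with $e=|y|$.
\end{proof}

\begin{example}
Repeated squaring defines the series $a^{2^{m-1}}$ with $m$ nonterminals.
So $\kappa(m)$ is optimal up to a polynomial factor in $m$.  Next let
$f=\sum_{k\geq1}a^kb^k$ and $u=a^n$.  Then $f_{u,\varepsilon}$ does not
vanish in dimension $1$, and it has order $n$.  So the short word
provided by Theorem~\ref{thm:pump} cannot in general be required to keep
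the given context.
\end{example}

\section{Counting Shortest Counterexamples}\label{sec:count}

Let $\G_1$ and $\G_2$ be grammars with $m$ nonterminals in total, and let
$f=\G_1-\G_2$.  Put
\[ \ell=\kappa(9m)+1=2^{O(m)} . \]
We first show that a single negative term cannot be hidden from
$3\times3$ matrices by any collection of positive terms.

\begin{lemma}\label{lem:convex}
Let $g$ be a series that vanishes in dimension $3$.  Then
$\sum_{|x|=n}g(x)=0$ for every $n$, and there is no $n$ such that $g$ is
negative on exactly one word of length $n$.
\end{lemma}
\begin{proof}
Identify $\Sigma$ with a set of digits in some base $s\geq2$, and let
$\bar x$ be the number written by the word $x$.  Distinct words of the
same length write distinct numbers.  Define
\[ M(a)=\begin{pmatrix}1&a&a^2\\0&s&2as\\0&0&s^2\end{pmatrix}. \]
By induction on $|x|$, the first row of $M(x)$ is $(1,\bar x,\bar x^2)$.
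Hence $\sum_{|x|=n}g(x)P(\bar x)=0$ for every polynomial $P$ of degree at
most two.  Taking $P=1$ proves the first claim.

Suppose that $x_0$ is the only word of length $n$ on which $g$ is
negative.  Taking $P(X)=(X-\bar x_0)^2$ shows that $g$ is zero on all
other words of length $n$.  This contradicts the first claim.
\end{proof}

\begin{proposition}\label{prop:exchange}
Let $uxv$ be a shortest counterexample, with $|x|=\ell$.  There are words
$x',x''\neq x$ of length $\ell$ such that $f(ux'v)$ has the same sign as
$f(uxv)$ and $f(ux''v)$ has the opposite sign.
\end{proposition}
\begin{proof}
By~\eqref{eq:window}, both $f_{u,v}$ and $-f_{u,v}$ vanish in dimension
$3$.  The first part of Lemma~\ref{lem:convex} provides $x''$, and the
second part provides $x'$.
\end{proof}

\begin{theorem}\label{thm:count}
Suppose that the shortest counterexamples to equivalence of $\G_1$ and
$\G_2$ have length $n\geq\ell$.  Then each of the sets
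\[ \{w\in\Sigma^n:\G_1(w)>\G_2(w)\}\qquad\text{and}\qquad
\{w\in\Sigma^n:\G_1(w)<\G_2(w)\} \]
has at least $2^{\lfloor n/\ell\rfloor}$ elements.
\end{theorem}
\begin{proof}
Both sets are nonempty by Proposition~\ref{prop:exchange}.  Let $U$ be
either of them, and fix $k=\lfloor n/\ell\rfloor$ disjoint blocks of
$\ell$ consecutive positions.  By the same proposition, for each word of
$U$ and each block there is another word of $U$ that differs from it only
in that block.

Any nonempty set with this property has at least $2^k$ elements, by
induction on $k$.  Indeed, partition the set according to the contents of
the first block.  There are at least two classes, and each has the
property for the remaining $k-1$ blocks.
\end{proof}

In particular, suppose that two unambiguous context-free languages $L_1$
and $L_2$ first differ at length $n\geq\ell$.  Then both $L_1\setminus L_2$
and $L_2\setminus L_1$ contain at least $2^{\lfloor n/\ell\rfloor}$ words
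of that length.

\begin{theorem}\label{thm:decide}
Fix a rational $\delta$ with $0<\delta\leq1$.  Equivalence of
$\Q$-weighted grammars $\G_1,\G_2$ is decidable under the promise that,
for every $n$, at most $2^{n^{1-\delta}}$ words $w$ of length $n$ satisfy
$\G_1(w)<\G_2(w)$.  It can be decided by a randomised algorithm with
one-sided error, in time $2^{O(m/\delta)}$ times a polynomial in the size
of the input.
\end{theorem}
\begin{proof}
Suppose that the grammars first differ at length $n$.  If $n\geq\ell$,
then Theorem~\ref{thm:count} gives
$n/(2\ell)\leq\lfloor n/\ell\rfloor\leq n^{1-\delta}$.  So in all cases
$n\leq(2\ell)^{1/\delta}=2^{O(m/\delta)}$.  Comparing the grammars on all
words up to this length decides equivalence.

For the time bound we test each length $n$ by the method used for finite
automata in~\cite{KMOWW13} and for grammars in~\cite{Mak22}.  Choose
integers $r_{a,p}$, for $a\in\Sigma$ and $1\leq p\leq n$, independently
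and uniformly from $\{1,\ldots,3n\}$.  With the rule weights of the
grammar for $f$, compute
\[ Y_i[p,p]=\sum_ab_i(a)\,r_{a,p},\qquad
Y_i[p,q]=\sum_{j,k}c_{ijk}\sum_{s=p}^{q-1}Y_j[p,s]\,Y_k[s+1,q]
\quad(p<q). \]
Then
$\sum_i\alpha_iY_i[1,n]=\sum_{|w|=n}f(w)\,r_{w_1,1}\cdots r_{w_n,n}$.
This is zero if the grammars agree at length $n$.  Otherwise it is
nonzero with probability at least $2/3$, by the Schwartz--Zippel lemma.
Each derivation of a word of length at most $n$ uses fewer than $2n$
rules.  So all the numbers involved have bit length polynomial in $n$ and
the size of the input.
\end{proof}

Decidability holds, by the same proof, for any bound $\sigma(n)$ on the
number of exceptions such that $(\log\sigma(n))/n$ tends to zero
effectively.

\section{Differences of Low Rank}\label{sec:rank}

A difference can have exponentially many terms and still be simple.

\begin{example}
The series $(ab-ba)^{2^k}$ is defined by a grammar with $k+3$
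nonterminals.  It has order $n=2^{k+1}$ and takes each of the values $1$
and $-1$ on $2^{n/2-1}$ words.  It vanishes in dimension $1$.  Yet at any
position, one bit about the prefix is enough to determine the possible
continuations up to sign.
\end{example}

To cover such series, let $f\neq0$ have order $n$, and let
$\varphi=\sum_{|w|=n}f(w)w$.  For $0\leq a\leq n$, let $r_a$ be the rank
of the Hankel matrix $(f(uv))_{u\in\Sigma^a,\,v\in\Sigma^{n-a}}$.  We call
$\max_ar_a$ the \emph{initial rank} of $f$.  In the example it is $2$.

We recall the minimal branching program for $\varphi$~\cite{Nis91}.  The
polynomials $\varphi_{u,\varepsilon}$ with $|u|=a$ span a space of
dimension $r_a$.  Let the column vector $\Phi_a$ list a basis of it, with
$\Phi_0=(\varphi)$ and $\Phi_n=(1)$.  Splitting off first letters gives
$\Phi_{a-1}=T_a\Phi_a$, where $T_a$ is an $r_{a-1}\times r_a$ matrix of
linear forms in the letters.  Thus $\varphi=T_1\cdots T_n$.  For an
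interval $J=\{a+1,\ldots,c\}$ put $T_J=T_{a+1}\cdots T_c$.  We write
$T_J(M)$ for the block matrix obtained by substituting $M$ for the
letters.

\begin{proposition}\label{prop:product-zero}
Let $f$ be the series of a grammar with $m$ nonterminals.  If
$|J|>\kappa(me^2)$, then $T_J(M)=0$ for every
$M:\Sigma\to\Q^{e\times e}$.
\end{proposition}
\begin{proof}
Let the row vector $P(u)$ be the coefficient of $u$ in $T_1\cdots T_a$,
and let the column vector $Q(v)$ be the coefficient of $v$ in
$T_{c+1}\cdots T_n=\Phi_c$.  The vectors $P(u)$ span $\Q^{r_a}$, because
$\varphi_{u,\varepsilon}=P(u)\Phi_a$.  The vectors $Q(v)$ span $\Q^{r_c}$,
because the entries of $\Phi_c$ are linearly independent.

Hence each entry of $T_J$ is a linear combination of the polynomials
$P(u)T_JQ(v)=\varphi_{u,v}$, with $|u|=a$ and $|v|=n-c$.  Each of these is
a homogeneous component of $f_{u,v}$, and so is zero at $M$
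by~\eqref{eq:window}.
\end{proof}

For a matrix $T$ of noncommutative polynomials, let $\rho(T)$ be its rank
over the free skew field~\cite{Coh95}.  This rank is positive if $T\neq0$,
and the rank of a product is at most the rank of each factor.  We need
the following result of Derksen and Makam~\cite{DM17}; see
also~\cite{IQS18}.

\begin{theorem}[\cite{DM17,IQS18}]\label{thm:blowup}
Let $T$ have at most $s$ rows and $s$ columns, with entries of degree at
most one, and let $e\geq s$.  The maximum of $\rank T(M)$ over all
$M:\Sigma\to\Q^{e\times e}$ is $e\,\rho(T)$.
\end{theorem}

\begin{proposition}\label{prop:blowup-product}
Suppose that $f$ has initial rank at most $r$, and let $e\geq r|J|$.  Then
$\rank T_J(M)=e\,\rho(T_J)$ for all $M$ in a nonempty Zariski-open set.
\end{proposition}
\begin{proof}
Let $T$ be the block matrix with $T_{a+1},\ldots,T_c$ on the diagonal,
negated identity matrices immediately below the diagonal, and zeros
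elsewhere.  It has at most $r|J|$ rows and columns.  Invertible row and
column operations over the free algebra transform it into the direct sum
of $T_J$ and an identity matrix.  So the claim about the maximum rank
passes from $T$ to $T_J$, and the maximum is attained on an open set.
\end{proof}

Define $n_0=1$ and, for $j\geq0$,
\[ e_j=2rn_j,\qquad n_{j+1}=n_j\bigl(\kappa(me_j^2)+1\bigr). \]

\begin{theorem}\label{thm:rank}
Let $f\neq0$ be the series of a $\Q$-weighted grammar with $m$
nonterminals.  If $f$ has initial rank at most $r$, then $\ord f<n_r$.
Hence, given $\G_1$, $\G_2$ and $r$, equivalence is decidable under the
promise that $\G_1-\G_2$ is zero or has initial rank at most $r$.
\end{theorem}
\begin{proof}
We show by induction on $j\leq r$ that $\rho(T_J)\leq r-j$ for every
interval $J\subseteq\{1,\ldots,n\}$ of length $n_j$.  This is clear for
$j=0$.

Assume the claim for some $j<r$, and suppose that it fails for an
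interval $J$ of length $n_{j+1}$.  Divide $J$ into consecutive intervals
$J_1,\ldots,J_k$ of length $n_j$.  Each product $T_{J_i}$ or
$T_{J_i}T_{J_{i+1}}$ has rank at most $r-j$ by the induction hypothesis.
It also has rank at least $\rho(T_J)\geq r-j$.  By
Proposition~\ref{prop:blowup-product} we can choose a single $M$ of
dimension $e_j$ such that the matrices $X_i=T_{J_i}(M)$ and $X_iX_{i+1}$
all have rank $d=e_j(r-j)>0$.  Frobenius's rank inequality gives
\[ \rank(X_1\cdots X_{i+1})\geq
\rank(X_1\cdots X_i)+\rank(X_iX_{i+1})-\rank X_i
=\rank(X_1\cdots X_i). \]
Thus $T_J(M)=X_1\cdots X_k$ has rank at least $d$.  This contradicts
Proposition~\ref{prop:product-zero}, since $|J|>\kappa(me_j^2)$, and so
completes the induction.

If $n\geq n_r$, then the case $j=r$ gives an interval $J$ with $T_J=0$.
This is impossible, as $\varphi\neq0$.  For the decision procedure,
compare the two grammars on all words of length less than $n_r$.
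\end{proof}

\section{Conclusion}

We have shown that the commutative bound on the order of an algebraic
series holds inside every context.  As a result, a long shortest
counterexample to equivalence of two weighted grammars cannot be
isolated, cannot contain long repetitions, and cannot belong to a
difference of low initial rank.  This gives decision procedures under
promises much weaker than comparability.  It also restricts any proof of
undecidability.  A reduction from the halting problem in which the only
shortest counterexample is an encoding of the halting computation would
contradict Theorem~\ref{thm:count}.  Padding the encoding in a way that
keeps the initial rank computably bounded does not help, by
Theorem~\ref{thm:rank}.

The unrestricted problem remains open.  By~\eqref{eq:window}, the case
left is that of a difference $f$ for which, for each $e$, every
sufficiently long section $\varphi_{u,v}$ of the lowest-degree part is a
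polynomial identity of $e\times e$ matrices.  To prove decidability it
would suffice to compute from $m$ a dimension $e$ and a length beyond
which this cannot happen.

\end{document}
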